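\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Wt}{\widetilde{W}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
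\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title[The geometric genus of nondegenerate Weil divisors]
{The geometric genus of Newton nondegenerate Weil divisors
via toric vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of N\'emethi and Sigur\dh sson:
for a normal Gorenstein Newton nondegenerate surface in an affine toric
threefold, with rational homology sphere link, the geometric genus equals the
minimal path lattice cohomology of the link. An optimal path is obtained on the
minimal good resolution by rounding up a generic line segment. Its optimality
follows from Demazure vanishing, applied to two complementary dilates of the
Newton polyhedron, and from Serre duality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{block}
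The geometric genus $p_g$ of a normal surface singularity is not a topological
invariant. When the link is a rational homology sphere, however, each path of
cycles from $0$ to the canonical cycle $Z_K$ gives a topological upper bound for
$p_g$, the Euler characteristic of its path lattice cohomology \cite{Nem}.
One would like to know which analytic types attain the least of these bounds.

For Newton nondegenerate hypersurfaces in $\C^3$, Merle and Teissier \cite{MT}
expressed $p_g$ as a number of lattice points, Oka \cite{Oka} described a
resolution graph, and N\'emethi and Sigur\dh sson \cite{NS16} proved that the
least bound is attained; see also \cite{Sig}. In \cite[Theorem 1.3]{NS21} the
same authors extended this to Gorenstein Weil divisors in affine toric
threefolds. Their proof generalizes the lattice point formula and Oka's
algorithm, and characterizes the Gorenstein property by the Newton polyhedron.
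It then builds a path from Laufer sequences and matches its steps with lattice
points in dilated empty polygons. Finally, it removes certain facets from the
Newton diagram to ensure that the nodes have nonnegative multiplicity in $Z_K-E$,
where $E$ is the reduced exceptional curve. This occupies
\cite[\S\S6--11]{NS21}.

The purpose of this note is to give a short proof of the same theorem. We count
no lattice points, we do not need to know the resolution graph, and we do not
modify the Newton diagram. No result of \cite{NS16,NS21,Sig} is assumed.
\end{block}

\begin{block}
We now describe the argument and the contents of the sections.

A path computes $p_g$ exactly when, at each step, all sections of a certain line
bundle on an exceptional curve extend to the resolution. In the toric resolution
such a curve lies on a compact toric surface, which lies in a toric threefold.
We extend the sections in two stages. Write the Newton polyhedron as a Minkowski
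sum
\[
  \Gamma_+=(r\Gamma_+-q)+((1-r)\Gamma_++q),\qquad 0<r<1,
\]
with $q$ generic. Vanishing for the second summand, together with Serre duality,
extends sections from the curve to the surface. Vanishing for the first summand
extends them from the surface to the threefold.

The vanishing theorem is recalled in Section~\ref{s:toric}, and the two stages
are carried out in Section~\ref{s:lift}. In Section~\ref{s:Gor} we find a monomial
Gorenstein form using Nakayama's lemma. Section~\ref{s:paths} collects general
facts on paths. In Section~\ref{s:diag} we define the path and finish the proof,
and Section~\ref{s:ex} contains an example.

Several ideas are borrowed. The choice of a path near the segment from $0$ to
$Z_K-E$, and its relation to dilates of the Newton polyhedron, come from the
diagonal computation sequences of \cite{NS16,Sig,NS21}. Lemma~\ref{lem:Gor} is a
part of the results of \cite[\S\S8--9]{NS21}, with a shorter proof. The rounded
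divisors are like those in Howald's description of multiplier ideals \cite{How},
and the perturbation by $q$ is the tie-breaking trick of birational geometry.
The new ingredients are the duality argument of Proposition~\ref{prop:lift} and
its direct use on the minimal good resolution. We do not discuss the variant for
$\Q$-Gorenstein pointed germs in \cite[\S10]{NS21}. The result is the following;
the notation is explained in \ref{block:paths}.
\end{block}

\begin{thm}[N\'emethi--Sigur\dh sson]\label{thm:main}
Let $(X,0)$ be a Newton nondegenerate Weil divisor of dimension two in an affine
toric variety. If $(X,0)$ is normal and Gorenstein, and its link is a rational
homology sphere, then
\[
  p_g(X,0)=\min_\gamma\,\eu(\mathbb{H}^0(\gamma)),
\]
where $\gamma$ runs through the paths on the minimal good resolution. Hence
$p_g(X,0)$ is determined by the link. The same formula holds on every good
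resolution with $Z_K\geq0$.
\end{thm}

\section{Toric preliminaries}\label{s:toric}

\begin{block}
Let $N$ be a lattice of rank three with dual $M$, and let $\Sigma\subset N_\R$ be
a strictly convex rational polyhedral cone of dimension three. Set
$Y=\Spec\C[\Sigma^\vee\cap M]$, and write $0\in Y$ for the fixed point of the
torus and $x^u$, $u\in M$, for the monomials.

Let $\triangle$ be a regular fan subdividing $\Sigma$, and $\pi:\Yt\to Y$ the
associated resolution. A ray $\sigma$ of $\triangle$ has a primitive generator
$\ell_\sigma\in N$ and an invariant divisor $D_\sigma\subset\Yt$. We call $\sigma$
a \emph{boundary ray} if $\sigma\subset\partial\Sigma$, and an \emph{inner ray}
otherwise. The fibre $\pi^{-1}(0)$ is the union of the orbits $O_\kappa$ of those
cones $\kappa\in\triangle$ which meet the interior of $\Sigma$. In particular, for
an inner ray, $D_\sigma$ is a smooth projective surface in $\pi^{-1}(0)$.
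\end{block}

\begin{definition}
A \emph{support function} is a concave function $\varphi:\Sigma\to\R$ which is
linear on each cone of $\triangle$. For example, elements of $M_\R$ are support
functions. We set
\[
  \Lb_\varphi=\O_{\Yt}\Big(-\sum_\sigma
  \lceil\varphi(\ell_\sigma)\rceil D_\sigma\Big).
\]
We say that $\varphi$ is \emph{critical at} an inner ray $\tau$ if $\tau$ is the
one and only ray of $\triangle$ with $\varphi(\ell_\tau)\in\Z$.
\end{definition}

Part (i) below is Demazure vanishing for rounded divisors, cf.\
\cite[\S9.3]{CLS}. We include the proof, since $\varphi$ need not be rational and
$\Yt$ is not complete. Cohomology in this lemma is algebraic.

\begin{lemma}\label{lem:van}
Let $\varphi$ be a support function.
\begin{enumerate}[\rm(i)]
\item $H^i(\Yt,\Lb_\varphi)=0$ for $i>0$.
\item If $\varphi$ is critical at $\tau$, then
$H^0(\Yt,\Lb_\varphi)\to H^0(D_\tau,\Lb_\varphi|_{D_\tau})$ is surjective, and
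$H^1(D_\tau,\Lb_\varphi|_{D_\tau})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $u\in M$, and call a ray $\sigma$ \emph{marked} if
$\ell_\sigma(u)<\lceil\varphi(\ell_\sigma)\rceil$, or equivalently
$\ell_\sigma(u)<\varphi(\ell_\sigma)$. By the standard formula
\cite[Theorem 9.1.3]{CLS}, the part of degree $u$ of $H^i(\Yt,\Lb_\varphi)$ is the
reduced cohomology $\widetilde H^{i-1}(V,\C)$ of
\[
  V=\bigcup_{\kappa\in\triangle}
  \conv\{\ell_\sigma\mid\sigma\subset\kappa\text{ is marked}\}.
\]
The set $U=\{\ell\in\Sigma\mid\ell(u)<\varphi(\ell)\}$ is convex and contains $V$.
Write $\ell\in U$ as a nonnegative combination $\sum c_\sigma\ell_\sigma$ of the
generators of a cone of $\triangle$. Then $c_\sigma>0$ for some marked $\sigma$.
The map $\ell\mapsto\sum'c_\sigma\ell_\sigma/\sum'c_\sigma$, with sums over the
marked rays, is a retraction $U\to V$. So $V$ is empty or contractible.

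(ii) Take $u\in M_\R$ small, with $\ell_\tau(u)>0$. Then
$\Lb_\varphi(-D_\tau)=\Lb_{\varphi+u}$. Both statements follow from (i) and the
exact sequence
$0\to\Lb_{\varphi+u}\to\Lb_\varphi\to\Lb_\varphi|_{D_\tau}\to0$.
\end{proof}

\section{Lifting sections on nondegenerate Weil divisors}\label{s:lift}

\begin{block}\label{block:nondeg}
{\bf The Weil divisor and its resolution.}
Let $f=\sum a_ux^u$ be a nonzero element of $\O_{Y,0}$, possibly multiplied by a
monomial. Its \emph{Newton polyhedron} is $\Gamma_+=\conv(\supp(f)+\Sigma^\vee)$.
Let $(X,0)$ be the Weil divisor obtained from $\dv(f)$ by discarding the torus
invariant components. It does not change if $f$ is multiplied by a monomial. We
assume that $f$ is \emph{Newton nondegenerate}: for each compact face $F$ of
$\Gamma_+$, the polynomial $f_F=\sum_{u\in F}a_ux^u$ defines a smooth subscheme of
the torus. We work over a small Stein neighbourhood of $0$.

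For $\ell\in\Sigma$ put $m(\ell)=\min_{\Gamma_+}\ell$. Choose $\triangle$ to refine
the normal fan of $\Gamma_+$, so that $m$ is a support function, and write
$m_\sigma=m(\ell_\sigma)\in\Z$. If $\X\subset\Yt$ is the strict transform of $X$,
then
\[
  \dv(\pi^*f)=\X+\sum_\sigma m_\sigma D_\sigma .
\]
On an orbit $O_\kappa\subset\pi^{-1}(0)$, the local equation of $\X$ restricts to a
monomial times $f_F$, where $F$ is the compact face minimizing the vectors in the
relative interior of $\kappa$. Hence, as in \cite{Oka}, $\X$ is smooth and
transverse to the orbits along $\pi^{-1}(0)$, and so also nearby. In particular,
the curves
\[
  C_\sigma=\X\cap D_\sigma
\]
are smooth, possibly empty or disconnected, and their sum has simple normal
crossings. Each component of $C_\sigma$ meets $O_\sigma$, so it is mapped to $0$
exactly when $\sigma$ is inner.

Let $\Omega=dx_1\wedge dx_2\wedge dx_3/(x_1x_2x_3)$ be the invariant form on the
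torus. It has a simple pole along each invariant divisor, so on $\Yt$ we have
\begin{equation}\label{eq:can}
  \dv(\Omega/f)=-\X-\sum_\sigma(m_\sigma+1)D_\sigma .
\end{equation}
\end{block}

\begin{prop}\label{prop:lift}
Let $0\leq r\leq1$ and $q\in M_\R$, and assume that $\varphi=rm-q$ is critical at
$\tau$. Then the restriction map
\[
  H^0(\Yt,\Lb_\varphi)\longrightarrow H^0(C_\tau,\Lb_\varphi|_{C_\tau})
\]
is surjective.
\end{prop}

\begin{proof}
Put $D=D_\tau$ and $C=C_\tau$. Since $D$ is projective, we need not distinguish
between analytic and algebraic sheaves on it. The function
$\psi=m-\varphi=(1-r)m+q$ is also a support function critical at $\tau$, and
\[
  \lceil\varphi(\ell_\sigma)\rceil+\lceil\psi(\ell_\sigma)\rceil=
  \begin{cases}
    m_\sigma+1&\text{if }\sigma\neq\tau,\\
    m_\sigma&\text{if }\sigma=\tau.
  \end{cases}
\]
By \eqref{eq:can}, this says that
$\Lb_\varphi\otimes\Lb_\psi\cong\omega_{\Yt}(\X+D)$ near $D$. By adjunction,
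$(\Lb_\varphi\otimes\Lb_\psi)|_D\cong\omega_D(C)$. Serre duality on $D$ and
Lemma~\ref{lem:van}(ii) for $\psi$ now give
\[
  H^1(D,\Lb_\varphi|_D(-C))\cong H^1(D,\Lb_\psi|_D)^*=0.
\]
So every section of $\Lb_\varphi$ on $C$ extends to $D$. By
Lemma~\ref{lem:van}(ii) for $\varphi$, it extends further to $\Yt$.
\end{proof}

\section{The Gorenstein form}\label{s:Gor}

\begin{block}
From now on $(X,0)$ is normal and Gorenstein. We also assume that it is singular,
since for a smooth germ both sides in Theorem~\ref{thm:main} are zero. Then
$\X\to X$ is a \emph{good} resolution: its reduced exceptional curve
$\Et=\sum_{\sigma\text{ inner}}C_\sigma$ has simple normal crossings.

The sheaf $\omega_X$ of holomorphic $2$-forms on $X\setminus\{0\}$ is free of rank
one, and a generator is called a \emph{Gorenstein form}. On any resolution, the
divisor of a Gorenstein form is supported on the exceptional curve. Its negative
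is the \emph{canonical cycle}, which we denote by $\Zt_K$ in the case of $\X$.
\end{block}

\begin{lemma}\label{lem:Gor}
After multiplying $f$ by a suitable monomial, we have $m_\sigma=-1$ for every
boundary ray $\sigma$ with $C_\sigma\neq\emptyset$, and
\begin{equation}\label{eq:ZK}
  \Zt_K-\Et=\sum_{\sigma\text{ \rm inner}}m_\sigma C_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The variety $Y$ is Cohen--Macaulay \cite[Theorem 6.3.5]{BH}. Applying
$\mathcal{H}om(-,\omega_Y)$ to $0\to\O_Y(-X)\to\O_Y\to\O_X\to0$ therefore gives the
adjunction sequence
\[
  0\to\omega_Y\to\omega_Y(X)\xrightarrow{\ \Res\ }\omega_X\to0,
\]
in which $\Res$ is the usual Poincar\'e residue at the points where $X$ and $Y$ are
smooth; see \cite[4.1]{Kol}. A form $g\,\Omega/f$ is a section of $\omega_Y(X)$
exactly when $\dv(g)\geq\sum(m_\sigma+1)D_\sigma$ on $Y$, the sum being over the
edges of $\Sigma$. The sheaf of these $g$ is the sheaf of an invariant divisor, so
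it is generated by monomials. Thus $\omega_{X,0}$ is generated by forms
$\Res(x^p\Omega/f)$, $p\in M$. Since $\omega_{X,0}$ is cyclic, one of them
generates it, by Nakayama's lemma.

Replace $f$ by $x^{-p}f$ for this $p$. Then $\Res(\Omega/f)$ is a Gorenstein form.
By \eqref{eq:can}, its divisor on $\X$ is $-\sum_\sigma(m_\sigma+1)C_\sigma$, and
this must equal $-\Zt_K$.
\end{proof}

We keep this normalization of $f$ in what follows.

\section{Paths and the geometric genus}\label{s:paths}

In this section $(X,0)$ may be any normal Gorenstein surface singularity whose
link is a rational homology sphere. The material is standard, cf.\ \cite{Nem} and
\cite[\S2]{NS16}; we give the short proofs for completeness.

\begin{block}\label{block:paths}
{\bf Path lattice cohomology.}
Let $X'\to X$ be a good resolution, with exceptional curve $E=\sum_{v\in\V}E_v$ and
canonical cycle $Z_K$. The dual graph is a tree, each $E_v$ is isomorphic to
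$\CP^1$, and $(Z_K,E_v)=E_v^2+2$. For an integral cycle $l$ supported on $E$, set
$\chi(l)=-(l,l-Z_K)/2$.

A \emph{path} is a sequence $\gamma=(l_i)_{i=0}^t$ of cycles with $l_0=0$,
$l_t=Z_K$ and $l_{i+1}=l_i+E_{v(i)}$ for some $v(i)\in\V$. Paths exist if and only
if $Z_K\geq0$. The normalized Euler characteristic of the path lattice cohomology
of $\gamma$ is
\[
  \eu(\mathbb{H}^0(\gamma))=\sum_{i=0}^{t-1}\max\{0,\chi(l_i)-\chi(l_{i+1})\},
\]
see \cite[3.5.2]{Nem}; the reader may take this as the definition. We abbreviate
it to $\eu(\gamma)$. The \emph{minimal path lattice cohomology} of the link is
$\min_\gamma\eu(\gamma)$, computed on the minimal good resolution, whose graph is
determined by the oriented link \cite{Neu}.

Since $\chi(0)=\chi(Z_K)=0$, the total decrease of $\chi$ along $\gamma$ equals its
total increase. As $\chi(l+E_v)-\chi(l)=1-(l,E_v)$, we obtain
\begin{equation}\label{eq:eu}
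  \eu(\gamma)=\sum_{i=0}^{t-1}\max\{0,1-(l_i,E_{v(i)})\}
  =\sum_{i=0}^{t-1}h^0(E_{v(i)},\O_{E_{v(i)}}(-l_i)).
\end{equation}
\end{block}

\begin{definition}
A step from $l$ to $l+E_v$ is \emph{sharp} if the restriction map
$H^0(X',\O_{X'}(-l))\to H^0(E_v,\O_{E_v}(-l))$ is surjective.
\end{definition}

\begin{lemma}\label{lem:bound}
Every path satisfies $p_g\leq\eu(\gamma)$, with equality if all its steps are
sharp.
\end{lemma}

\begin{proof}
By Laufer's formula \cite[Theorem 3.4]{Lau}, $p_g$ is the dimension of the quotient
$H^0(X'\setminus E,\omega_{X'})/H^0(X',\omega_{X'})$. Dividing by a Gorenstein form,
we get
\[
  p_g=\dim\frac{H^0(X',\O_{X'})}{H^0(X',\O_{X'}(-Z_K))}
  =\sum_{i=0}^{t-1}\dim\frac{H^0(X',\O_{X'}(-l_i))}{H^0(X',\O_{X'}(-l_{i+1}))}.
\]
The $i$-th quotient is the image of the restriction map of the $i$-th step. Now
compare with \eqref{eq:eu}.
\end{proof}

\begin{lemma}\label{lem:pos}
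On the minimal good resolution, either $Z_K=0$ or $Z_K\geq E$.
\end{lemma}

\begin{proof}
On the minimal resolution, $(Z_K,E_v)\leq0$ for all $v$. The intersection form is
negative definite and $E$ is connected, so either $Z_K=0$ or all coefficients of
$Z_K$ are positive. In the first case the germ is a rational double point, and the
minimal resolution is good. In the second case $Z_K\geq E$, as $Z_K$ is integral.
The minimal good resolution is reached by repeatedly blowing up singular points of
the exceptional curve. At such a point $Z_K$ has multiplicity $\mu\geq2$, and the
new curve gets the coefficient $\mu-1\geq1$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\gamma$ be a path on the minimal good resolution. Then every good resolution
with $Z_K\geq0$ carries a path $\gamma'$ with $\eu(\gamma')=\eu(\gamma)$.
\end{lemma}

\begin{proof}
Such a resolution is obtained from the minimal good one by blowing up points, and
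$Z_K\geq0$ holds at each stage. So it suffices to lift a path $(l_i)$ along one
blow-up $\beta$, with centre $z$ and exceptional curve $F$. The new canonical cycle
is $\beta^*Z_K-F$. It is effective, so $z$ lies on the support of $Z_K$. Moreover,
$\chi(\beta^*l)=\chi(\beta^*l-F)=\chi(l)$ for all $l$.

Add the strict transforms of the curves $E_{v(i)}$ in the given order, and insert a
step $F$ immediately before each step whose curve contains $z$, except the first
such step. Each cycle obtained is $\beta^*l_i$ or $\beta^*l_i-F$, and the last one
is $\beta^*Z_K-F$. So $\chi$ runs through the same values as before, with some
repetitions.
\end{proof}

\begin{rem}
The first sum in \eqref{eq:eu} is the one minimized in \cite[\S10]{NS21}, where
sequences may end slightly beyond $Z_K$. One could also allow steps $-E_v$. Neither
change affects the minimum in Theorem~\ref{thm:main}: by the proof of
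Lemma~\ref{lem:bound}, the total increase of $\chi$ along any such sequence is at
least $p_g$.
\end{rem}

\section{The diagonal path}\label{s:diag}

\begin{block}
We return to the germ of Theorem~\ref{thm:main}. Let $X'$ be its minimal good
resolution, with the notation of \ref{block:paths}, and assume that $Z_K\geq E$. The
resolution $\X\to X$ factors through a composition of blow-ups $\rho:\X\to X'$. For
$v\in\V$, the strict transform $\Et_v$ of $E_v$ is a component of $C_{\sigma(v)}$
for a unique inner ray $\sigma(v)$. Write $\ell_v=\ell_{\sigma(v)}$ and
$m_v=m_{\sigma(v)}$. Pushing \eqref{eq:ZK} forward gives
\[
  Z_K-E=\sum_{v\in\V}m_vE_v,\qquad m_v\geq0.
\]
Put $\varepsilon=1/(1+\max_vm_v)$, and fix $q\in M_\R$ such that
\begin{equation}\label{eq:q}
  0<\ell_\sigma(q)<\varepsilon\ \text{ for all rays }\sigma,\qquad
  \ell(q)\notin\Z\ \text{ for all }\ell\in N\setminus\{0\}.
\end{equation}
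A small generic point in the interior of $\Sigma^\vee$ will do.
\end{block}

\begin{definition}\label{def:path}
The \emph{diagonal path} consists of two parts. For the first part, list the pairs
$(v,k)$ with $v\in\V$, $k\in\Z$ and $0\leq k<m_v$ in nondecreasing order of
\[
  r(v,k)=\frac{k+\ell_v(q)}{m_v},
\]
breaking ties arbitrarily. Starting from $0$, add $E_v$ for each pair $(v,k)$ in
turn. This leads to $Z_K-E$. In the second part, add each $E_v$ once more, always
choosing a vertex with at most one neighbour in the tree of vertices which remain
to be added. This leads to $Z_K$.
\end{definition}

The next lemma allows us to transfer Proposition~\ref{prop:lift} from $\X$ to $X'$.

\begin{lemma}\label{lem:compare}
Let $r\geq0$ and $\varphi=rm-q$, and define real cycles
\[
  \Wt=\sum_{\sigma\text{ \rm inner}}\varphi(\ell_\sigma)C_\sigma,\qquad
  W=\rho_*\Wt=\sum_{v\in\V}\varphi(\ell_v)E_v.
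\]
Then $\Wt\leq\rho^*W$.
\end{lemma}

\begin{proof}
For $u\in M_\R$, set $A(u)=\sum_{\sigma\text{ inner}}\ell_\sigma(u)C_\sigma$. By
\eqref{eq:ZK} we have $\Wt=r(\Zt_K-\Et)-A(q)$, so it suffices to prove that
\[
  \Zt_K-\Et\leq\rho^*(Z_K-E),\qquad A(q)\geq\rho^*\rho_*A(q).
\]
Blowing up a point of multiplicity $\mu\leq2$ on $E$, with exceptional curve $F$,
replaces $Z_K-E$ by its pullback plus $(\mu-2)F$. This gives the first inequality.
For the second, take $u\in\Sigma^\vee\cap M$. Then $x^u$ is holomorphic on $X'$, and
its divisor there is at least $\rho_*A(u)$. Pulling back to $\X$ gives
$A(u)\geq\rho^*\rho_*A(u)$. Finally, $q$ is a nonnegative combination of such $u$.
\end{proof}

\begin{prop}\label{prop:sharp}
Every step of the diagonal path is sharp.
\end{prop}

\begin{proof}
A step in the second part starts at $l=Z_K-T$, where $T$ is a reduced cycle, and
adds a component $E_v$ of $T$ which meets $\delta\leq1$ other components. Then
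$(l,E_v)=2-\delta>0$, so $H^0(E_v,\O_{E_v}(-l))=0$ and the step is sharp.

Now consider the step from $l$ to $l+E_v$ given by a pair $(v,k)$. Put $r=r(v,k)$,
$\tau=\sigma(v)$ and $\varphi=rm-q$, and let $\Wt,W$ be as in
Lemma~\ref{lem:compare}. Note that $\varphi(\ell_\tau)=k$ and
\begin{equation}\label{eq:r}
  0<r<1-\frac{1-\varepsilon}{m_v}\leq1-\varepsilon .
\end{equation}
We make three observations.

\smallskip
(a) \emph{The function $\varphi$ is critical at $\tau$.} If
$\varphi(\ell_\sigma)\in\Z$, then
\[
  (m_\sigma\ell_\tau-m_\tau\ell_\sigma)(q)
  =m_\tau\varphi(\ell_\sigma)-m_\sigma\varphi(\ell_\tau)\in\Z .
\]
By \eqref{eq:q}, $m_\sigma\ell_\tau=m_\tau\ell_\sigma$. Since $m_\tau>0$ and $\Sigma$
is strictly convex, $\sigma=\tau$.

\smallskip
(b) \emph{We have $\Lb_\varphi|_{\X}=\O_{\X}(-\lceil\Wt\rceil)$.} Indeed, if $\sigma$
is a boundary ray with $C_\sigma\neq\emptyset$, then
$\varphi(\ell_\sigma)=-r-\ell_\sigma(q)$ by Lemma~\ref{lem:Gor}. By \eqref{eq:q} and
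\eqref{eq:r}, this number lies between $-1$ and $0$, and rounds up to $0$.

\smallskip
(c) \emph{We have $l=\lceil W\rceil+B$, where $B$ is a sum of distinct curves $E_w$
with $w\neq v$ and $\sigma(w)=\tau$.} Indeed, $r(w,j)<r$ is equivalent to
$j<\varphi(\ell_w)$. Since $-1<\varphi(\ell_w)<m_w$, for each $w\in\V$ exactly
$\lceil\varphi(\ell_w)\rceil$ pairs $(w,j)$ satisfy this. Any other pair preceding
$(v,k)$ has $j=\varphi(\ell_w)$. By (a), it has $\sigma(w)=\tau$ and $j=k$.

\smallskip
By Lemma~\ref{lem:compare} and (c), $\Wt\leq\rho^*l$. Since $\rho^*l$ is integral,
$\lceil\Wt\rceil\leq\rho^*l$, and both sides have coefficient $k$ along $\Et_v$. By
(b), we get an inclusion
\[
  \rho^*\O_{X'}(-l)\subset\Lb_\varphi|_{\X},
\]
which is an equality at a general point of $\Et_v$.

Let $s\in H^0(E_v,\O_{E_v}(-l))$. Through this inclusion, $s$ gives a section of
$\Lb_\varphi$ on $\Et_v$. Extend it by zero to the other components of the smooth
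curve $C_\tau$. By (a) and Proposition~\ref{prop:lift}, the result is the
restriction of a section of $\Lb_\varphi$ on $\Yt$, and hence of a function
$g\in H^0(\X,\O_{\X}(-\lceil\Wt\rceil))$.

View $g$ as a function on $X'$. It is holomorphic outside $E$, and has order at
least $\lceil\varphi(\ell_w)\rceil$ along each $E_w$. Along the components of $B$
its order is strictly larger, because we extended by zero. So
$g\in H^0(X',\O_{X'}(-l))$ by (c). The restriction of $g$ to $E_v$ agrees with $s$
at a general point, and therefore equals $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pos}, the minimal good resolution has $Z_K=0$ or $Z_K\geq E$. In
the first case let $\gamma$ be the path with no steps, and in the second case the
diagonal path. All steps of $\gamma$ are sharp by Proposition~\ref{prop:sharp}. By
Lemma~\ref{lem:bound}, $\eu(\gamma)=p_g$, and no path gives a smaller value. The
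statement for other good resolutions follows from Lemmas~\ref{lem:blowup}
and~\ref{lem:bound}.
\end{proof}

\section{An example}\label{s:ex}

\begin{example}
Consider $x^{13}+y^{13}+x^2y^2+z^3=0$ in $\C^3$, which is discussed in
\cite[\S2]{NS16}. Its minimal good resolution graph is a chain with Euler numbers
\[
  -2,\ -1,\ -7,\ -3,\ -3,\ -7,\ -1,\ -2,
\]
with a further $(-3)$-vertex attached to each $(-1)$-vertex. The coefficients $m_v$
of $Z_K-E$ are $6,13,2,1,1,2,13,6$ along the chain, and $4$ on the two attached
vertices.

Take $q$ very small. The pairs $(v,0)$ come first and lead from $0$ to $E$. Being
sharp, these steps contribute a total of $1$ to \eqref{eq:eu}, the codimension of
the maximal ideal. For $k\geq1$ and a $(-1)$-vertex $v$, the step $(v,k)$ starts at
a cycle $l$ with
\[
  (l,E_v)=\Big\lceil\frac{6k}{13}\Big\rceil+\Big\lceil\frac{4k}{13}\Big\rceil
  +\Big\lceil\frac{2k}{13}\Big\rceil-k .
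\]
This is zero for $k=6,12$, and positive for the other $k\leq12$. All remaining steps
have $(l,E_v)>0$. Hence $p_g=1+2+2=5$, in agreement with \cite{NS16}.
\end{example}

\end{document}
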